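\documentclass[12pt]{article}

\usepackage{amssymb}

\title{\vspace{-1cm}Hypertrees in sparse hypergraphs\\ of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
  Loh proved that an $r$-uniform hypergraph with chromatic number
  $\chi > t$ contains every hypertree with $t$ edges, and complete
  hypergraphs show that this is sharp.  We prove that far less is
  needed when the host is sparse.  If no two vertices lie in more than
  $\lambda$ edges, then $\chi > C (\lambda t)^{1/(r-1)} \log t \,
  \log(r \lambda t)$ suffices, with $C$ an absolute constant.  For
  fixed $r$, this is optimal up to a polylogarithmic factor, for every
  hypertree and every $\lambda \leq t^{r-2}$.  For graphs we obtain
  the exact order of magnitude: $\chi \geq (1+o(1))\, t/\log t$ forces
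  every $t$-edge tree in a triangle-free graph, and $\chi \geq C_s\,
  t/\log t$ does so in a $K_s$-free graph.  For stars, these statements
  are known theorems that bound $\chi$ by the maximum degree.  We
  extend them to all trees, where the degrees may be unbounded.
\end{abstract}

\section{Introduction}

We call an $r$-uniform hypergraph an \emph{$r$-graph}.  Its
\emph{chromatic number}\/ $\chi$ is the least number of colors with
which its vertices can be colored so that every edge sees two colors.
The \emph{codegree}\/ of two vertices is the number of edges containing
both, and an $r$-graph is \emph{simple}\/ if all codegrees are at most
1.  An \emph{$r$-tree}\/ is grown from a single vertex by repeatedly
adding an edge with exactly one old vertex, so one with $t$ edges has
$(r-1)t+1$ vertices.  A hypergraph is \emph{$T$-free}\/ if it contains
no copy of $T$, induced or otherwise.  All hypergraphs are finite, and
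$\log$ is the natural logarithm.

Answering a question of Bohman, Frieze, and Mubayi \cite{BFM}, Loh
\cite{Loh} showed that if $T$ is an $r$-tree with $t$ edges, then every
$T$-free $r$-graph has $\chi \leq t$.  Gy\'arf\'as and Lehel \cite{GL}
later gave a proof by greedy coloring.  The bound is attained by the
complete $r$-graph on $(r-1)t$ vertices.  The theme of \cite{BFM},
however, is the chromatic number of hypergraphs which are far from
complete, and it is natural to ask what happens to Loh's theorem for
those.

When $T$ is a star, this is one of the most studied questions about
coloring, because a simple $r$-graph avoids the $t$-edge star exactly
when its maximum degree is less than $t$.  Erd\H{o}s and Lov\'asz
\cite{EL} introduced the Local Lemma to show that such an $r$-graph has
$\chi = O(t^{1/(r-1)})$.  For $r \geq 3$, Frieze and Mubayi \cite{FM}
sharpened this to $O((t/\log t)^{1/(r-1)})$.  For triangle-free graphs,
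Johansson \cite{J} proved the bound $O(t/\log t)$, and Molloy \cite{M}
improved it to $(1+o(1))\,t/\log t$.

These theorems do not apply to other trees, since a $T$-free hypergraph
may have vertices of arbitrarily large degree.  A simple $T$-free
$r$-graph is still $O(t)$-degenerate, but that alone gives no
improvement: Kostochka and Ne\v{s}et\v{r}il \cite{KN} constructed
$d$-degenerate $r$-graphs of arbitrary girth with $\chi = d+1$.  Paths
in graphs were handled by Kostochka, Sudakov, and Verstra\"ete
\cite{KSV}, whose work on long cycles is the closest to ours.  For
general trees, we know of no earlier bound that improves on the order
$t$, even for simple $3$-graphs or triangle-free graphs.  Our first
result finds the correct exponent for every uniformity and every bound
on the codegrees.

\begin{theorem}
  \label{thm:main}
  There is an absolute constant $C$ such that the following holds for
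  all integers $r, t \geq 2$ and $\lambda \geq 1$.  Every $r$-graph
  with all codegrees at most $\lambda$ and with
  \[
    \chi > C (\lambda t)^{1/(r-1)} \log t \, \log (r \lambda t)
  \]
  contains every $r$-tree with $t$ edges.
\end{theorem}

For simple $r$-graphs, this lowers the threshold from $t$ to
$t^{1/(r-1)+o(1)}$.  To see that the theorem is nearly sharp, fix $r
\geq 3$ and recall that an $r$-graph on $n = (r-1)t$ vertices contains
no $t$-edge $r$-tree at all.  R\"odl and \v{S}i\v{n}ajov\'a \cite{RS}
found simple $r$-graphs on $n$ vertices with independence number
$O(n^{(r-2)/(r-1)} (\log n)^{1/(r-1)})$, and these have $\chi =
\Omega((t/\log t)^{1/(r-1)})$.  If $\lambda$ lies between a large
multiple of $\log t$ and $t^{r-2}$, take instead the random $r$-graph
with edge probability $p = \lambda/(2n^{r-2})$.  With high probability
its codegrees are at most $\lambda$ and its independence number is
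$O((p^{-1} \log n)^{1/(r-1)})$, so it has $\chi = \Omega((\lambda
t/\log t)^{1/(r-1)})$.  Thus for all $\lambda \leq t^{r-2}$, the
threshold of \emph{each}\/ $t$-edge $r$-tree is $(\lambda t)^{1/(r-1)}$
up to a polylogarithmic factor.  For larger $\lambda$, Loh's theorem
gives the right order.

In graphs, the entire gain from sparseness is one logarithm, so we can
afford no such losses.  A second argument avoids them.

\begin{theorem}
  \label{thm:graph}
  Let $T$ be a tree with $t \geq 2$ edges, and let $G$ be a $T$-free
  graph.  The following bounds hold uniformly in $T$ and $G$.
  \begin{enumerate}
  \item[(a)] If $G$ is triangle-free, then $\chi(G) \leq (1+o(1))\,
    t/\log t$ as $t \rightarrow \infty$.
  \item[(b)] If $G$ is $K_s$-free, then $\chi(G) = O_s(t/\log t)$.
  \item[(c)] If $G$ has clique number at most $\omega \geq 2$, then
    $\chi(G) = O\big(t \sqrt{\log \omega / \log t}\,\big)$.
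  \end{enumerate}
\end{theorem}

There are triangle-free graphs with maximum degree less than $t$ and
$\chi \geq (\frac{1}{2} - o(1))\, t/\log t$ (see \cite{B}).  So (a) is
optimal within a factor of $2+o(1)$, and (b) has the right order.  Part
(c) is a stability statement for the classical bound $\chi \leq t$: a
$T$-free graph with $\chi \geq \epsilon t$ has a clique of size
$t^{\Omega(\epsilon^2)}$.

\section{Proof for hypergraphs}

It helps to think first about a path in a simple $r$-graph.  Only two
vertices of each edge are needed to continue a path.  So, suppose that
$Y$ is a nonempty set in which every vertex lies in more than $(r-1)t$
edges containing a second vertex of $Y$.  Then we can greedily grow a
path with $t$ edges, whose joints all lie in $Y$.  If there is no such
set, we can order the vertices so that each lies in at most $(r-1)t$
edges \emph{in which it is not last}.  This is much stronger than
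degeneracy, which only counts the edges in which a vertex is first.  It
says that the degrees become bounded once we ignore one vertex of every
edge.

Ignoring that vertex outright, as in the trimming argument of
\cite{EL}, lowers the uniformity and loses the exponent.  If the
ignored vertices were colored in advance, they would do no harm,
because each edge would then be dangerous in only one color.  (This is
the setting of adapted colorings \cite{KZ}.)  The difficulty is that
one vertex can be last in some edges and not in others.  We resolve it
by sorting the vertices into levels, using weights similar to the
Perron weights that appear in majority coloring \cite{GKP}.

We use the Local Lemma \cite{EL} in its symmetric form.  If each of a
finite family of events has probability at most $p$ and is mutually
independent of all but at most $\Delta$ of the others, and $ep(\Delta +
1) \leq 1$, then with positive probability none of them occurs.

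\begin{lemma}
  \label{lem:color}
  Let $r \geq 2$ and $D \geq 1$.  Suppose that the vertices of an
  $r$-graph $H$ are ordered so that each vertex lies in at most $D$
  edges of which it is not the last vertex.  Then $\chi(H) =
  O(D^{1/(r-1)} \log(rD))$, with an absolute implied constant.
\end{lemma}

\noindent \textbf{Proof.}\, Call the last vertex of an edge its
\emph{top}, and the other $r-1$ vertices its \emph{body}.  Set
\[
  K = 2rD, \qquad q = \big\lceil 4 D^{1/(r-1)} \big\rceil, \qquad
  d = \lceil 3 \log_2 K \rceil + 5.
\]
We will color $H$ with $2qd$ colors, in three steps.

\vspace{2mm}

\noindent \emph{Step 1: levels.}\, For distinct vertices $u$ and $v$,
write $u \rightarrow v$ if some edge contains $v$ and has $u$ in its
body.  This digraph has out-degrees at most $(r-1)D < K/2$.  Let $w(v)$
be the sum of $K^{-j}$ over all directed walks ending at $v$, where $j
\geq 0$ is the length of the walk.  The bound on out-degrees makes this
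sum converge, and
\[
  w(v) = 1 + \frac{1}{K} \sum_{u \rightarrow v} w(u).
\]
Define the \emph{level}\/ of $v$ to be $\lfloor \log_K w(v) \rfloor$.
Since $\sum_{u \rightarrow v} w(u) < K w(v)$, we have two facts.
\begin{enumerate}
\item[(i)] If $u \rightarrow v$, then the level of $u$ exceeds that of
  $v$ by at most 1.
\item[(ii)] Fewer than $K^2$ vertices $u$ on the same level as $v$
  satisfy $u \rightarrow v$, because each of them has $w(u) > w(v)/K$.
\end{enumerate}
The odd and even levels will use disjoint palettes.  We may therefore
discard every edge that meets levels of both parities.  In a remaining
edge, any two body vertices point to each other, and they all point to
the top.  By (i), the body lies within a single level, and the top lies
on that level or a higher one.

\vspace{2mm}

\noindent \emph{Step 2: an almost proper coloring.}\, Say that a vertex
\emph{leads}\/ the edges in which it comes first in the given order.
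It is in the body of each, so it leads at most $D$ edges.  A
\emph{fan}\/ at $v$ is a set of $d$ edges led by $v$, any two of which
meet only in $v$.  We claim that the vertices can be given colors from
$\{1, \ldots, q\}$ so that no fan is monochromatic.

We color one level at a time, starting from the highest.  Suppose that
everything above level $i$ is colored, and let $v$ be on level $i$.  A
color is \emph{crowded}\/ for $v$ if $v$ leads more than $2D/q$ edges
whose top is above level $i$ and has that color.  Fewer than $q/2$
colors are crowded for $v$.  Independently, give each vertex on level
$i$ a uniformly random color that is not crowded for it.  Then no
vertex takes any particular color with probability greater than $2/q$.

Fix $v$ on level $i$, and condition on its color $c$.  An edge led by
$v$ that lies within level $i$ is monochromatic with probability at
most $(2/q)^{r-1}$.  Any other edge led by $v$ can be monochromatic
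only if its top has color $c$.  There are at most $2D/q$ such edges,
and each is monochromatic with probability at most $(2/q)^{r-2}$.  So
the expected number $\mu$ of monochromatic edges led by $v$ satisfies
\[
  \mu \ \leq \ D \Big(\frac{2}{q}\Big)^{r-1} + \frac{2D}{q}
  \Big(\frac{2}{q}\Big)^{r-2} \ = \ 2D \Big(\frac{2}{q}\Big)^{r-1}
  \ \leq \ 1.
\]
The edges of a fan are disjoint outside $v$, so under our conditioning
they are monochromatic independently.  Hence the event $B_v$ that some
fan at $v$ is monochromatic has probability at most $\mu^d/d! \leq
1/d!$.

The event $B_v$ is determined by the colors of $v$ and its
out-neighbors on level $i$, which are at most $K$ vertices.  By (ii),
each of these vertices is involved in at most $K^2+1$ of the events.
Thus $B_v$ is mutually independent of all but at most $2K^3$ others.
As $d! \geq 2^{d-1} \geq 16K^3 > e(2K^3+1)$, the Local Lemma colors
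level $i$ so that no $B_v$ occurs.  This proves the claim.

\vspace{2mm}

\noindent \emph{Step 3: finishing greedily.}\, Go through the vertices
from last to first, giving each a \emph{shade}\/ from $\{1, \ldots,
d\}$.  When we reach $v$, forbid the shade $a$ if $v$ leads a
monochromatic edge whose other vertices all have shade $a$.  Edges that
forbid different shades meet only in $v$, so if all $d$ shades were
forbidden, there would be a monochromatic fan at $v$.  Hence we can
always choose a shade that is not forbidden.  The parity of the level,
the color, and the shade together form a proper coloring of $H$.
\hfill $\Box$

\vspace{3mm}

A general $r$-tree may continue from every vertex of an edge.  However,
at most one of those vertices carries more than half of what lies
beyond the edge.  As in the heavy path decomposition of Sleator and
Tarjan \cite{ST}, this lets us treat the tree as logarithmically many
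generations of paths.

\vspace{3mm}

\noindent \textbf{Proof of Theorem \ref{thm:main}.}\, Let $T$ be an
$r$-tree with $t$ edges, and let $H$ be a $T$-free $r$-graph with
codegrees at most $\lambda$.  Put $D = (r-1)\lambda t$ and $h = 1 +
\lfloor \log_2 t \rfloor$.  We define sets $V(H) = Y_0 \supseteq Y_1
\supseteq \cdots \supseteq Y_h$, obtaining $Y_j$ from $Y_{j-1}$ as
follows.
\begin{enumerate}
\item Start with $Y = Y_{j-1}$.
\item As long as some $y \in Y$ lies in at most $D$ edges of
  $H[Y_{j-1}]$ that contain another vertex of $Y$, delete $y$ from $Y$.
\item Let $Y_j$ be the set that remains.
\end{enumerate}
Order $U_j = Y_{j-1} \setminus Y_j$ by time of deletion.  If $y$ is not
the last vertex of an edge of $H[U_j]$, then that edge contained another
vertex of $Y$ when $y$ was deleted.  So Lemma \ref{lem:color} applies
to $H[U_j]$.  Since $(r-1)^{1/(r-1)} \leq 2$, it gives
\[
  \chi(H[U_j]) = O\big( (\lambda t)^{1/(r-1)} \log (r \lambda t) \big).
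\]
We will show that $Y_h$ is empty.  Using a separate palette for each of
$U_1, \ldots, U_h$ then proves the theorem.

Root $T$ at any vertex.  In each edge, call the vertex nearest the root
the \emph{parent}, and the others the \emph{children}.  Let $s(x)$ be
the number of edges in the subtree below $x$, and let the \emph{rank}\/
of $x$ be the least integer $j \geq 0$ with $s(x) < 2^j$.  The root has
rank $h$.  If the parent $x$ of an edge has rank $j$, then $j \geq 1$,
and no child has rank above $j$.  Moreover, at most one child has rank
exactly $j$, since two would give $s(x) \geq 2^j$.

Suppose that $Y_h$ is nonempty.  We embed $T$ one edge at a time,
moving away from the root, so that every vertex of rank $j$ lands in
$Y_j$.  Place the root anywhere in $Y_h$.  Now consider the next edge,
whose parent has rank $j$ and has been placed at $y \in Y_j$.  More
than $D$ edges of $H[Y_{j-1}]$ contain both $y$ and a second vertex of
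$Y_j$.  At most $(r-1)t$ vertices other than $y$ have been used, and
each shares at most $\lambda$ edges with $y$.  So one of these edges
has no used vertex except $y$.  Send a child of largest rank to a
second vertex of $Y_j$ in that edge.  The other children have rank at
most $j-1$, and we send them to the remaining vertices, which lie in
$Y_{j-1}$.  This process produces a copy of $T$, a contradiction.
\hfill $\Box$

\section{Proof for graphs}

Here we dismantle the tree in rounds, and in each round we remove a
set of vertices from the host.  The size of the round will bound either
the degrees or the path lengths in that set, so that the total cost is
proportional to $t$.  Removing leaves and pendant paths in turn is also
the strategy of Bessy, Gon\c{c}alves, and Reinald \cite{BGR} for
oriented trees.  The choice of the set for leaves goes back to Lov\'asz
\cite{Lov}.

\begin{lemma}
  \label{lem:partition}
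  Let $T$ be a tree with $t$ edges, let $G$ be $T$-free, and let $L$ be
  a positive integer.  Then $V(G)$ can be partitioned into possibly
  empty sets $U_1, \ldots, U_p$, $P_1, \ldots, P_k$, with $p \leq L
  \log_2(2t+2)$, for which there are integers $d_i \geq 1$ and $m_j
  \geq L$ such that
  \begin{enumerate}
  \item[(i)] every vertex of $G[U_i]$ has degree less than $d_i$,
  \item[(ii)] $G[P_j]$ has no path with $2m_j$ vertices, and
  \item[(iii)] $\sum_i d_i + \sum_j m_j = t$.
  \end{enumerate}
\end{lemma}

\noindent \textbf{Proof.}\, Root $T$.  We describe two ways to pass to
a subtree $T'$ containing the root, and a $T'$-free induced subgraph of
$G$.

First, let $T'$ be obtained by deleting $d$ non-root leaves.  Choose $U
\subseteq V(G)$ to maximize $d|U| - e(G[U])$, and subject to this, to
be as small as possible.  By considering the removal or addition of one
vertex, we see that vertices in $U$ have fewer than $d$ neighbors in
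$U$, while vertices outside $U$ have at least $d$ neighbors in $U$.
Any copy of $T'$ in $G-U$ could be extended greedily to a copy of $T$,
with the missing leaves in $U$.  So $G-U$ is $T'$-free.

Second, let $T'$ be obtained by deleting a pendant path with $m$
vertices.  Choose a maximal $P \subseteq V(G)$ such that $G[P]$ has no
path with $2m$ vertices.  Each $v \not\in P$ lies on a path with $2m$
vertices in $G[P \cup \{v\}]$, and at least $m$ of those vertices are
on one side of $v$.  Again, any copy of $T'$ in $G-P$ would extend to a
copy of $T$, so $G-P$ is $T'$-free.

It remains to schedule these operations.  Give each vertex $x$ of $T$
the label $\lfloor \log_2 n_x \rfloor$, where $n_x$ is the number of
vertices in the subtree rooted at $x$.  There are at most
$\log_2(2t+2)$ labels, and each vertex shares its label with at most
one of its children.  We treat the labels in increasing order.  Once
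all smaller labels are gone, the non-root vertices with the current
label form disjoint pendant paths.  Delete those with at least $L$
vertices one at a time, using the second operation.  Delete the rest
simultaneously, using the first operation at most $L$ times.  In the
end only the root is left.  The remaining host avoids the one-vertex
tree, so it is empty.  \hfill $\Box$

\vspace{3mm}

The sets $P_j$ are colored by an argument of Kostochka, Sudakov, and
Verstra\"ete \cite{KSV}, which we include in the form that we need.  It
uses a special case of a theorem of Penev, Thomass\'e, and Trotignon
\cite{PTT}: every graph with $\chi > 8$ has a 3-connected subgraph with
chromatic number at least $\chi - 2$.

\begin{lemma}
  \label{lem:cycle}
  Let $f \geq 0$ be a nondecreasing function such that every
  $n$-vertex subgraph of $G$ has chromatic number at most $f(n)$.  If
  $G$ has no cycle longer than $\ell$, where $\ell \geq 1$ is real,
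  then
  \[
    \chi(G) \ \leq \ 8 + \sum_{0 \leq i \leq \log_2 \ell}
    \big( f(\ell/2^i) + 2 \big).
  \]
\end{lemma}

\noindent \textbf{Proof.}\, We induct on $\lfloor \log_2 \ell \rfloor$.
We may assume that $\chi(G) > 8$, and hence that $\ell \geq 3$.  Take a
3-connected subgraph $G'$ with $\chi(G') \geq \chi(G) - 2$, and a
longest cycle $A$ in $G'$.  If $B$ is a cycle in $G' - V(A)$, then by
Menger's theorem three disjoint paths join $A$ to $B$.  Any two of them
form a cycle with the arcs of $A$ and $B$ that pass through the ends of
the third.  The three resulting cycles cover each edge of $A$ and $B$
twice, so $2|A| + 2|B| \leq 3|A|$.  Thus $G' - V(A)$ has no cycle
longer than $\ell/2$.  Color it by induction, and use at most $f(\ell)$
new colors on $V(A)$.  \hfill $\Box$

\vspace{3mm}

For the sets $U_i$, we quote three bounds on the chromatic number of a
graph with sufficiently large maximum degree $\Delta$.  If the graph is
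triangle-free, then $\chi \leq (1+o(1)) \Delta/\log \Delta$, by Molloy
\cite{M}.  If it is $K_s$-free, then $\chi = O_s(\Delta/\log \Delta)$,
by the recent proof \cite{O} of the Alon--Krivelevich--Sudakov
conjecture.  If its clique number is at most $\omega$, then $\chi =
O(\Delta \sqrt{\log \omega/\log \Delta}\,)$, by Bonamy, Kelly, Nelson,
and Postle \cite{BKNP}.

\vspace{3mm}

\noindent \textbf{Proof of Theorem \ref{thm:graph}.}\, Since $\chi(G)
\leq t$ always holds, we may assume that $t$ is large.  We begin with
(a) and (b), taking $s = 3$ in (a).  Apply Lemma \ref{lem:partition}
with $L = \lceil (\log t)^{2s} \rceil$, so that $p \leq (\log
t)^{2s+2}$.

By the Erd\H{o}s--Szekeres bound on Ramsey numbers, an $n$-vertex
$K_s$-free graph has an independent set of size $\lfloor n^{1/(s-1)}
\rfloor$.  Removing such sets repeatedly shows that its chromatic
number is $O_s(n^{1-1/s})$.  Lemma \ref{lem:cycle} with $\ell = 2m_j$
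now gives
\[
  \sum_j \chi(G[P_j]) \ = \ O_s\Big( \sum_j m_j^{1-1/s} \Big)
  \ = \ O_s\big(t L^{-1/s}\big) \ = \ O_s\big(t/\log^2 t\big).
\]
Next, $\chi(G[U_i]) \leq d_i$, so the sets with $d_i \leq t/(\log
t)^{2s+4}$ need at most $t/\log^2 t$ colors altogether.  Every other
set has $\log d_i = (1-o(1)) \log t$.  It therefore needs at most
$(1+o(1))\, d_i/\log t$ colors in case (a), and $O_s(d_i/\log t)$
colors in case (b).  Summing these bounds, and using $\sum_i d_i \leq
t$, proves both parts.

For (c), apply Lemma \ref{lem:partition} with $L = \lceil \sqrt{t}\,
\rceil$.  For some $a = O(\sqrt{\log \omega/\log t}\,)$, every subgraph
of $G$ with maximum degree less than $d$ has chromatic number at most
$ad + t^{1/4} + 1$.  Indeed, this is trivial if its maximum degree is
below $t^{1/4}$, and follows from \cite{BKNP} otherwise.  So the sets
$U_i$ need at most $at + O(t^{3/4} \log t)$ colors in total.  We may
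also take $f(n) = an + t^{1/4} + 1$ in Lemma \ref{lem:cycle}, which
gives $\chi(G[P_j]) \leq 4am_j + O(t^{1/4} \log t)$.  There are at most
$\sqrt{t}$ sets $P_j$, and hence $\chi(G) \leq 5at + O(t^{3/4} \log
t)$, as required.  \hfill $\Box$

\section{Concluding remarks}

\begin{itemize}
\item Theorem \ref{thm:main} stops short of the exact order of
  magnitude.  We conjecture that for fixed $r \geq 3$, every simple
  $r$-graph that omits some $t$-edge $r$-tree has $\chi = O((t/\log
  t)^{1/(r-1)})$, just as for stars \cite{FM}.  Our proof loses one
  logarithm through the $h$ sets $U_j$, and the rest in Lemma
  \ref{lem:color}.  We do not know whether the logarithm in that lemma
  is needed.

\item In hosts of larger girth, the same argument finds \emph{induced}\/
  copies.  Suppose that $H$ has no Berge cycle of length 2, 3, or 4.
  When we add an edge $g$ at $y$, let us also require that no edge
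  other than $g$ joins a vertex of $g \setminus \{y\}$ to a used vertex
  $x \neq y$.  Each $x$ rules out at most one further choice of $g$,
  since two such choices would create a Berge cycle of length at most
  4.  So it is enough to double $D$, and $\chi > C t^{1/(r-1)} \log t
  \, \log(rt)$ forces an induced copy of every $t$-edge $r$-tree.

\item Theorem \ref{thm:main} also describes the hypergraphs for which
  Loh's bound is nearly tight.  For fixed $r \geq 3$, if an $r$-graph
  omits a $t$-edge $r$-tree and has $\chi \geq t^{1-o(1)}$, then some
  pair of its vertices lies in at least $t^{r-2-o(1)}$ edges.  Up to
  the $o(1)$, this is the codegree of the complete $r$-graph on
  $(r-1)t$ vertices.
\end{itemize}

\end{document}
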